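\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uu}{\underline{u}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}
\title{Reproducing kernels for Hermitian and quaternionic monogenics\\ by a shift of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
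\maketitle

\begin{abstract}
De Bie, Sommen and Wutzig expressed the reproducing kernel of the Hermitian monogenics in one vector variable through the kernel of the complex spherical harmonics. We prove a formula of this kind for each of the groups $O(n)$, $U(n)$ and $Sp(n)$, for any number of vector variables and for all degrees. It obtains the monogenic kernel, with an explicit constant, from a single scalar harmonic kernel of the same degree in a higher dimension.

For one complex variable the formula gives the Hermitian kernel in every bidegree from one Jacobi polynomial and two Dirac operators. For one quaternionic variable it gives the reproducing kernel of the $\mathfrak{osp}(4|2)$-monogenics as a sum of at most fifteen Jacobi polynomials with Clifford-valued coefficients.
\end{abstract}

\section{Introduction}
Each classical compact group has a Lie superalgebra of Dirac type operators as its Howe dual partner \cite{howe}. We consider the three resulting families:
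\begin{itemize}
\item $\mathfrak{osp}(2|2k)\times O(n)$, which governs the Hodge--de Rham system in $k$ vector variables;
\item $\mathfrak{gl}(k+l|1)\times U(n)$, which governs Hermitian Clifford analysis when $k=l=1$;
\item $\mathfrak{osp}(2k|2)\times Sp(n)$, which governs quaternionic Clifford analysis when $k=2$.
\end{itemize}
The problem is to find the reproducing kernels of the corresponding spaces of polynomial null-solutions.

For scalar functions of one vector variable the answer is known. The kernel of the complex harmonics is a Jacobi polynomial, by the work of Koornwinder \cite{koorn}. The same holds for the symplectic harmonics, by a theorem of De Bie, Sommen and Wutzig \cite{DSW2}. In \cite[Theorems 4.1 and 4.2]{DSW} these three authors solved the spinor-valued problem for $U(n)$ with $k=l=1$. They obtained the kernel in bidegree $(p,q)$ by applying four Dirac operators to the harmonic kernel of bidegree $(p+1,q+1)$. The quaternionic counterparts of the Hermitian monogenics are the $\mathfrak{osp}(4|2)$-monogenics of Brackx, De Schepper, Eelbode, L\'avi\v{c}ka and Sou\v{c}ek. A Fischer decomposition \cite{osp} and a Cauchy formula \cite{cauchy} are available for them. We know of no earlier formula for their reproducing kernel, nor for the Hermitian or quaternionic kernel in several vector variables.

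We proceed in two steps. Theorem \ref{main} treats all three families, for all $k$ and $l$ and all degrees. Where \cite{DSW} raises the degree of the harmonic kernel, we keep the degree and raise the dimension: $\mathbb{R}^n$, $\mC^n$, $\mathbb{H}^n$ are replaced by $\mathbb{R}^{n+2}$, $\mC^{n+1}$, $\mathbb{H}^{n+1}$. We then specialize to one vector variable. Theorem \ref{herm} is the case studied in \cite{DSW}, and Theorem \ref{quat} is the quaternionic kernel. In several vector variables our result is a reduction to the scalar kernel. We do not evaluate that kernel in terms of classical special functions.

The idea of writing the projection onto null-solutions as an ordered product of simpler operators with shifted parameters comes from the extremal projectors of Asherova, Smirnov and Tolstoy \cite{AST,tolstoy}. The use of a Casimir operator to characterize such projections is also known, see \cite{hartwig}. We use none of the results of that theory, whose formulas can have poles at the weights occurring here. Our proof realizes the shifts by additional coordinates and rests on the operator identities of Lemma \ref{split}. Table \ref{table} compares the three cases.

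Section \ref{sec:pre} fixes the notation and recalls the scalar kernels. Section \ref{sec:gen} proves the general formula. Sections \ref{sec:herm} and \ref{sec:quat} are devoted to one complex and one quaternionic variable respectively.

\section{Preliminaries}\label{sec:pre}
\subsection{Vector variables and Dirac operators}
Let $f_j,f_j^\dagger$ $(1\le j\le N)$ be a Witt basis of the Clifford algebra $\mC_{2N}$, so that
\[
\{f_i,f_j\}=\{f_i^\dagger,f_j^\dagger\}=0,\qquad \{f_i,f_j^\dagger\}=\delta_{ij}.
\]
We identify $\mC_{2N}$ with the endomorphisms of the spinor space $\mS=\bigoplus_{r=0}^N\mS^{(r)}$. Here $\mS^{(r)}$ has the orthonormal basis $f_{j_1}^\dagger\cdots f_{j_r}^\dagger I$, $j_1<\dots<j_r$, and $f_jI=0$. The element $\beta=\sum_jf_j^\dagger f_j$ acts on $\mS^{(r)}$ as $r$. For vectors with $N$ components we put
\[
v\cdot v'=\sum_jv_jv'_j,\qquad \varepsilon(v)=\sum_jv_jf_j^\dagger,\qquad \iota(v)=\sum_jv_jf_j .
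\]
We study polynomials in vectors $x_1,\dots,x_k,x'_1,\dots,x'_l\in\mC^N$ in three settings. Each has a group $G$ and a number $\nu$, which will be the number of additional coordinates.
\begin{itemize}
\item[(R)] $G=O(n)$, $N=n$, $\nu=2$, $l=k$ and $x'_a=Jx_a$, where $J$ is the identity matrix.
\item[(C)] $G=U(n)$, $N=n$, $\nu=1$. The $x'_b$ are independent of the $x_a$ and transform contragrediently.
\item[(H)] $G=Sp(n)$, $N=2n$, $\nu=2$, $l=k$ and $x'_a=Jx_a$, where $(Jv)_{2j-1}=v_{2j}$ and $(Jv)_{2j}=-v_{2j-1}$.
\end{itemize}
Let $\partial_a$ and $\partial'_b$ be the gradients in $x_a$ and $x'_b$. In (R) and (H) this means $\partial'_b=J\partial_b$. The $G$-invariant operators we need are
\begin{gather*}
D_a=\varepsilon(\partial_a),\qquad X_a=\iota(x_a),\qquad D'_b=\iota(\partial'_b),\qquad X'_b=\varepsilon(x'_b),\\
E_{ab}=x_a\cdot\partial_b,\qquad E'_{ab}=x'_a\cdot\partial'_b,\qquad \rho_{ab}=x_a\cdot x'_b,\qquad \Delta_{ab}=\partial_a\cdot\partial'_b .
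\end{gather*}
In (R) and (H) one has $E'_{ab}=E_{ab}$. The operators within each of the four families $D$, $X$, $D'$, $X'$ anticommute, and
\begin{gather}
\{D_b,X_a\}=E_{ab}+\delta_{ab}\beta,\qquad \{D'_b,X'_a\}=E'_{ab}+\delta_{ab}(N-\beta),\label{rel1}\\
\{D_a,D'_b\}=\Delta_{ab},\qquad \{X_a,X'_b\}=\rho_{ab},\label{rel2}\\
[E_{ab},X_c]=\delta_{bc}X_a,\qquad [E_{ab},D_c]=-\delta_{ac}D_b.\label{rel3}
\end{gather}
The relations (\ref{rel3}) also hold for the primed operators. In (H) we further put $Q=\frac12\sum_{i,j}J_{ij}f_i^\dagger f_j^\dagger$ and $P=Q^\dagger$. Then $\rho_{ab}=-\rho_{ba}$, $[P,Q]=n-\beta$ and
\begin{equation}\label{rel4}
[Q,X_a]=X'_a,\quad [Q,D'_a]=-D_a,\quad [P,X'_a]=X_a,\quad [P,D_a]=-D'_a,\quad [P,D'_a]=[Q,D_a]=0 .
\end{equation}
In (R) and (C) we put $P=Q=0$. The value space is $\mV^r=\mS^{(r)}\cap\ker P$, and $e_r$ is the orthogonal projection of $\mS$ onto it. In all three settings $\mV^r\neq0$ exactly for $0\le r\le n$.

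Fix integers $\lambda_1\ge\dots\ge\lambda_k\ge0$ and $\lambda'_1\ge\dots\ge\lambda'_l\ge0$, with $\lambda'=\lambda$ in (R) and (H). The space $\cP_\lambda$ of simplicial polynomials consists of the scalar polynomials $g$ with
\[
E_{aa}g=\lambda_ag,\qquad E'_{bb}g=\lambda'_bg,\qquad E_{ab}g=E'_{ab}g=0\quad(a<b).
\]
\begin{definition}
The simplicial harmonics $\cH_\lambda$ are the elements of $\cP_\lambda$ annihilated by all $\Delta_{ab}$. The simplicial monogenics $\cM^r_\lambda$ are the elements of $\cP_\lambda\otimes\mV^r$ annihilated by all $D_a$ and $D'_b$.
\end{definition}
Monogenics are harmonic by (\ref{rel2}). The Hermitian Dirac operators in variables $z_1,\dots,z_s$ arise from (C) with $x_a=z_a$ and $x'_a=\bar z_a$. The $4s$ quaternionic Dirac operators arise from (H) with $k=2s$, $x_a=z_a$ and $x_{s+a}=J^T\bar z_a$.

\subsection{The Fischer inner product}
We normalize the Fischer inner product $\la\cdot,\cdot\ra_\partial$ so that the adjoint of each coordinate is the corresponding partial derivative. Thus $D_a^\dagger=X_a$, $(D'_b)^\dagger=X'_b$, $\Delta_{ab}^\dagger=\rho_{ab}$ and $E_{ab}^\dagger=E_{ba}$.

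Let $y$ be a second set of variables and $w=\bar y$. We call $K(x,w)$ the kernel of the operator $g\mapsto[K(x,\partial_y)g(y)]_{y=0}$. The orthogonal projection onto a space with orthonormal basis $M_\alpha$ has the kernel $\sum_\alpha M_\alpha(x)M_\alpha(y)^\dagger$, which is the reproducing kernel of that space. If $K$ is the kernel of an operator $T$, then
\begin{equation}\label{rules}
w_{a,i}K\ \text{ is the kernel of }\ T\partial_{a,i},\qquad \partial K/\partial w_{a,i}\ \text{ is the kernel of }\ Tx_{a,i}.
\end{equation}
The same holds for the primed variables, where $w'_b=Jw_b$ in (R) and (H). We write
\[
Y_b=\varepsilon(w_b),\qquad Y'_b=\iota(w'_b),\qquad \nabla_b=\varepsilon(\partial/\partial w'_b).
\]
For harmonic polynomials of bidegree $(p,q)$ on $\mC^N$, the Fischer inner product is $(N)_{p+q}$ times the $L^2$ inner product for the normalized measure on the unit sphere, see \cite{DSW2}. The reproducing kernel $\widetilde K$ on the sphere is therefore $(N)_{p+q}$ times the Fischer kernel. It satisfies $\int\widetilde K(z,u)^\dagger M(z)\,d\sigma(z)=M(u)$.

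\subsection{Harmonic kernels and Jacobi polynomials}
For integers $p\ge q\ge0$ and $s\ge p+q$, the hypergeometric series of the Jacobi polynomial reads
\[
\phi^s_{p,q}(\sigma,\varrho):=\sum_{m=0}^q\frac{(-1)^m(s-m)!}{m!\,(p-m)!\,(q-m)!}\,\sigma^{q-m}\varrho^m
=\frac{(s-q)!}{p!}\,\varrho^qP_q^{(s-p-q,\,p-q)}\Big(\frac{2\sigma}{\varrho}-1\Big).
\]
We put $\phi^s_{p,q}=0$ for $q<0$. Termwise differentiation gives
\begin{equation}\label{dphi}
\partial_\sigma\phi^s_{p,q}=\phi^s_{p,q-1},\qquad \partial_\varrho\phi^s_{p,q}=-\phi^{s-1}_{p-1,q-1}.
\end{equation}
Write $A=z\cdot\bar u$ and $\varrho=|z|^2|u|^2$. We quote the two scalar kernels in the Fischer normalization. Both can be found in \cite{DSW2}, and the first is due to Koornwinder \cite{koorn}.
\begin{theorem}\label{scalar}
Let $p\ge q\ge 0$ and $n\ge2$.
\begin{itemize}
\item[(i)] The harmonics of bidegree $(p,q)$ on $\mC^n$ have the kernel $A^{p-q}\phi^s_{p,q}(|A|^2,\varrho)/s!$, where $s=n+p+q-2$.
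\item[(ii)] The harmonics of bidegree $(p,q)$ on $\mC^{2n}$ annihilated by $\mathcal E=z\cdot J\partial_{\bar z}$ have the kernel
\[
\frac{p-q+1}{s!}\,A^{p-q}\,\phi^s_{p+1,q}\big(|A|^2+|z\cdot Ju|^2,\varrho\big),\qquad s=2n+p+q-2 .
\]
\end{itemize}
\end{theorem}

\section{Monogenics in several vector variables}\label{sec:gen}
\subsection{Operator identities}
Let $\Pi$ and $\Pi'$ be the orthogonal projections of $\cP_\lambda\otimes\mS^{(r)}$ onto the common kernel of the $D_a$ and of the $D'_b$, respectively. The first two lemmas are identities of Capelli type.

\begin{lemma}\label{capelli}
On $\cP_\lambda\otimes\mS^{(r)}$ one has
\begin{align*}
D_1\cdots D_kX_k\cdots X_1&=\prod_{j=1}^k(\lambda_j+r-j+1)\,\Pi&&\text{if }k\le r,\\
D'_1\cdots D'_lX'_l\cdots X'_1&=\prod_{j=1}^l(\lambda'_j+N-r-j+1)\,\Pi'&&\text{if }l\le N-r.
\end{align*}
Moreover, $\Pi=0$ if $k>r$ and $\lambda_{r+1}>0$, and $\Pi'=0$ if $l>N-r$ and $\lambda'_{N-r+1}>0$.
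\end{lemma}
\begin{proof}
The operator $D_1\cdots D_kX_k\cdots X_1$ is self-adjoint. It commutes with all $E_{ab}$ and $E'_{ab}$ by (\ref{rel3}), and its range is annihilated by all $D_a$. So it suffices to evaluate it on an element $g$ of the range of $\Pi$.

Put $g_j=X_j\cdots X_1g$. For $i<j$ the operator $\{D_j,X_i\}=E_{ij}$ commutes with $X_1,\dots,X_{j-1}$ and annihilates $g$. Hence $D_jg_{j-1}=0$, and (\ref{rel1}) gives
\[
D_jg_j=(E_{jj}+\beta)g_{j-1}=(\lambda_j+r-j+1)g_{j-1}.
\]
This proves the first formula. If $k>r$ and $g\ne0$, the same relation shows that $g_r\ne0$. Since $g_{r+1}=0$, it then forces $\lambda_{r+1}=0$. The primed statements follow in the same way, with $N-\beta$ in place of $\beta$.
\end{proof}

\begin{remark}\label{range}
A polynomial in $\cP_\lambda$ does not depend on $x_k$ if $\lambda_k=0$, and likewise for $x'_l$. After such variables are discarded, Lemma \ref{capelli} shows that $\cM_\lambda^r=0$ unless
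\begin{equation}\label{adm}
k\le r\le n-l\quad\text{in (R) and (C)},\qquad\qquad k\le r\le n\quad\text{in (H)}.
\end{equation}
We assume (\ref{adm}) for the rest of this section, at no loss of generality. Vanishing entries of $\lambda$ and $\lambda'$ remain allowed.
\end{remark}

\begin{lemma}\label{normal}
On $\mS^{(r)}$-valued polynomials one has
\begin{align*}
D_1\cdots D_kX_k\cdots X_1&=\sum_{S}\frac{(r-s)!}{(r-k)!}\sum_{i_1,\dots,i_s}f^\dagger_{i_1}\cdots f^\dagger_{i_s}X_{a_s}\cdots X_{a_1}\,\partial_{a_1,i_1}\cdots\partial_{a_s,i_s},\\
D'_1\cdots D'_lX'_l\cdots X'_1&=\sum_{S}\frac{(N-r-s)!}{(N-r-l)!}\sum_{i_1,\dots,i_s}f_{i_1}\cdots f_{i_s}X'_{a_s}\cdots X'_{a_1}\,\partial'_{a_1,i_1}\cdots\partial'_{a_s,i_s},
\end{align*}
where $S=\{a_1<\dots<a_s\}$ runs over the subsets of $\{1,\dots,k\}$ and of $\{1,\dots,l\}$, respectively.
\end{lemma}
\begin{proof}
The first operator equals
\[
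\sum f^\dagger_{i_1}\cdots f^\dagger_{i_k}f_{j_k}\cdots f_{j_1}\prod_{a=1}^k(x_{a,j_a}\partial_{a,i_a}+\delta_{i_aj_a}).
\]
The Clifford factor is unchanged when the pairs $(i_a,j_a)$ are permuted. We may therefore move the $k-s$ contracted pairs to the middle. Summing over them from the inside out produces $\beta$ on $\mS^{(r-k+1)},\dots,\mS^{(r-s)}$, that is, the factor $(r-s)!/(r-k)!$. For the second formula use $\sum_if_if_i^\dagger=N-\beta$.
\end{proof}

All the equations defining $\cM^r_\lambda$ can be combined into the nonnegative operator
\[
\Omega=\sum_aX_aD_a+\sum_bX'_bD'_b+\frac1\nu\sum_{a,b}\rho_{ab}\Delta_{ab}+2QP .
\]
Each summand has the form $L^\dagger L$, so the kernel of $\Omega$ in $\cP_\lambda\otimes\mS^{(r)}$ is $\cM_\lambda^r$. The next lemma is an instance of the usual correspondence between the Casimir operators of a dual pair.

\begin{lemma}\label{casimir}
The operator $\Omega$ preserves $\cP_\lambda\otimes\mS^{(r)}$ and commutes with every $G$-invariant operator on this space.
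\end{lemma}
\begin{proof}
Put $\mathsf a_{ij}=\sum_ax_{a,i}\partial_{a,j}$, $\mathsf a'_{ij}=\sum_bx'_{b,i}\partial'_{b,j}$ and $\mathsf s_{ij}=f_i^\dagger f_j$. In (R) and (H) we have $\mathsf a'=J\mathsf aJ^T$, and we put $\mathsf s'=J\mathsf sJ^T$. In (C) we put $\mathsf s'=0$. The complexified Lie algebra of $G$ acts through the operators $L_{ij}=\mathsf a_{ij}+\mathsf s_{ij}-\mathsf a'_{ji}-\mathsf s'_{ji}$.

Write $\simeq$ for equality up to an additive constant on $\cP_\lambda\otimes\mS^{(r)}$, and sum over $i,j$. The operator $\sum\mathsf a_{ij}\mathsf a_{ji}=\sum_{a,b}E_{ab}E_{ba}+(N-k)\sum_aE_{aa}$ is constant on $\cP_\lambda$. The operator $\sum\mathsf s_{ij}\mathsf s_{ji}=\beta(N+1-\beta)$ is constant on $\mS^{(r)}$. The same holds for the primed sums. Moving the derivatives and the $f_j$ to the right gives
\[
\sum\mathsf a_{ij}\mathsf s_{ji}\simeq-\sum_aX_aD_a,\quad \sum\mathsf a'_{ij}\mathsf s_{ij}=\sum_bX'_bD'_b,\quad \sum\mathsf a_{ij}\mathsf a'_{ij}\simeq\sum_{a,b}\rho_{ab}\Delta_{ab},\quad \sum\mathsf s_{ij}\mathsf s'_{ij}\simeq4QP .
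\]
In (R) and (H) these sums do not change when primed and unprimed symbols are exchanged, because $J$ is orthogonal and $J^T=\pm J$. Adding up, we find $\sum L_{ij}L_{ji}\simeq-2\nu\,\Omega$ in all three settings. The claim follows.
\end{proof}

We now rewrite $\Omega$ in terms of the modified operators
\[
\widehat D_a=D_a+\frac1\nu\sum_bX'_b\Delta_{ab},\qquad\qquad \widehat P=2P+\sum_aX_aD'_a+\sum_{a<b}\rho_{ab}D'_bD'_a\quad\text{(in (H) only)}.
\]

\begin{lemma}\label{split}
It holds that
\begin{align*}
\Omega&=\sum_a\widehat D_a^\dagger D_a+\sum_b\Big(X'_b+\frac1\nu\sum_a\rho_{ab}D_a\Big)D'_b&&\text{in (R) and (C)},\\
\Omega&=\sum_a\widehat D_a^\dagger\,(D_a-QD'_a)+Q\widehat P&&\text{in (H)}.
\end{align*}
\end{lemma}
\begin{proof}
We have $\widehat D_a^\dagger=X_a+\frac1\nu\sum_b\rho_{ab}D'_b$, so (\ref{rel2}) gives
\[
\sum_a\widehat D_a^\dagger D_a=\sum_aX_aD_a+\frac1\nu\sum_{a,b}\rho_{ab}\Delta_{ab}-\frac1\nu\sum_{a,b}\rho_{ab}D_aD'_b .
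\]
This is the first identity. In (H), the relations (\ref{rel4}) give $X_aQ=QX_a-X'_a$ and $D'_bQ=QD'_b+D_b$. Hence
\[
-\sum_a\widehat D_a^\dagger QD'_a=\sum_aX'_aD'_a-\frac12\sum_{a,b}\rho_{ab}D_bD'_a-Q(\widehat P-2P).
\]
When the two displays are added, the terms $\rho_{ab}(D_aD'_b+D_bD'_a)$ cancel because $\rho_{ab}$ is antisymmetric.
\end{proof}

\subsection{The shift of dimension}
We append $\nu$ coordinates to every vector variable and $\nu$ pairs to the Witt basis. In (R) and (H) the matrix $J$ is enlarged accordingly. Objects of the enlarged setting carry a tilde, and the additional coordinates are marked by $\circ$.

Let $\ext$ be the isometry that regards a polynomial as one in the enlarged setting. Its adjoint $\res$ puts the additional coordinates equal to zero and discards the terms containing an additional $f_j^\dagger$. Both maps preserve simplicial polynomials. Let $\widetilde H$ be the orthogonal projection onto $\widetilde\cH_\lambda$ and define
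\[
T=\res\circ\,\widetilde H\circ\ext,\qquad\qquad
B=\begin{cases}\Pi'&\text{in (R) and (C)},\\ \res\circ\,\widetilde\Pi'\circ\ext&\text{in (H)}.\end{cases}
\]
The operator $T$ acts componentwise on spinor-valued polynomials, and its range is simplicial. Its kernel $F_\lambda(x,w)$ is the reproducing kernel of $\widetilde\cH_\lambda$ with the additional coordinates put equal to zero. Both $T$ and $B$ are self-adjoint and $G$-invariant, and both act as the identity on $\cM^r_\lambda$.

\begin{lemma}\label{lemT}
If $D_ag=0$ for all $a$, then $\widehat D_aTg=0$ for all $a$.
\end{lemma}
\begin{proof}
The kernel $\widetilde F$ of $\widetilde H$ is invariant under the enlarged group. By the first fundamental theorem of invariant theory \cite[Chapter 5]{GW}, it is a polynomial in the invariant products of the vector variables. Up to sign, the products containing $\tilde x_a$ are $\tilde x_a\cdot\tilde w_c$ and $\tilde x_a\cdot\tilde x'_b$. The chain rule therefore gives scalar polynomials $G_{ac}$ and $F_{ab}$ with
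\[
\tilde\partial_a\widetilde F=\sum_cG_{ac}\,\tilde w_c+\sum_bF_{ab}\,\tilde x'_b .
\]
Put the additional coordinates of the $w$-variables equal to zero. The last $\nu$ components of this equation become $\partial_a^\circ\widetilde F=\sum_bF_{ab}\,x_b'^{\circ}$. Taking the divergence in $x_b'^\circ$ and restricting gives $\res\Delta_{ab}^\circ\widetilde F=\nu\res F_{ab}$. Since $(\Delta_{ab}+\Delta^\circ_{ab})\widetilde F=0$, we obtain $\Delta_{ab}F_\lambda=-\nu\res F_{ab}$. The first $N$ components now read
\[
\Big(\partial_a+\frac1\nu\sum_bx'_b\Delta_{ab}\Big)F_\lambda=\sum_c(\res G_{ac})\,w_c .
\]
Apply $\varepsilon$ and use (\ref{rules}). The result is $\widehat D_aT=\sum_cS_{ac}D_c$, where $S_{ac}$ is the scalar operator with kernel $\res G_{ac}$.
\end{proof}

\begin{lemma}\label{lemB}
In (H) one has $\widehat PBg=0$ for all $g\in\cP_\lambda\otimes\mV^r$.
\end{lemma}
\begin{proof}
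Let $\tilde h=\widetilde\Pi'\ext g$ and $h=\res\tilde h=Bg$. Express $\widetilde\Pi'$ by Lemma \ref{capelli}, and move all factors $\widetilde X'_a$ to the left by (\ref{rel1}) and (\ref{rel3}). This gives $\tilde h=U(\widetilde X')$, where
\[
U(\zeta)=\sum_{S=\{a_1<\dots<a_s\}}\zeta_{a_1}\cdots\zeta_{a_s}u_S
\]
is a polynomial in anticommuting variables $\zeta_a$. Its coefficients $u_S$ arise from $g$ through the operators $E_{ab}$ and $D'_a$. They involve no additional coordinates and satisfy $Pu_S=0$.

We have $h=U(X')$. Let $h_a$ and $h_{ba}$ be the values at $\zeta=X'$ of the left derivatives $\partial_{\zeta_a}U$ and $\partial_{\zeta_b}\partial_{\zeta_a}U$. By $[P,X'_a]=X_a$, the action of $P$ replaces one factor $X'_a$ at a time by $X_a$. Moving this factor to the left with (\ref{rel2}) gives
\begin{equation}\label{Ph}
Ph=\sum_aX_ah_a-\sum_{a<b}\rho_{ab}h_{ba}.
\end{equation}
Next write $\widetilde X'_a=X'_a+X^\circ_a$ and $\widetilde D'_a=D'_a+D_a^\circ$. There are only two additional $f_j^\dagger$, so
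\[
\tilde h=h+\sum_aX_a^\circ h_a+\sum_{a<b}X_a^\circ X_b^\circ h_{ba}.
\]
On the range of $\ext$, formula (\ref{rel1}) for the two additional coordinates gives $D_b^\circ X_a^\circ=2\delta_{ab}$, and $D_b^\circ D_a^\circ X_a^\circ X_b^\circ=2$ for $a\ne b$. Apply $\res$ and $\res\circ D_b^\circ$ to the equation $\widetilde D'_a\tilde h=0$. We get
\[
D'_ah+2h_a=0,\qquad -2D'_ah_b+2h_{ba}=0 .
\]
Hence $D'_ah=-2h_a$ and $D'_bD'_ah=-2h_{ab}=2h_{ba}$. Together with (\ref{Ph}) this gives $\widehat Ph=0$.
\end{proof}

\subsection{Reproducing kernel}
Put $r'=n-r$ in (R) and (C), and $r'=2n+2-r$ in (H). By (\ref{adm}), the integers
\[
c=\prod_{j=1}^k(\lambda_j+r-j+1),\qquad c'=\prod_{j=1}^l(\lambda'_j+r'-j+1)
\]
are positive.

\begin{theorem}\label{main}
In each of the settings (R), (C) and (H), the orthogonal projection of $\cP_\lambda\otimes\mS^{(r)}$ onto $\cM_\lambda^r$ is $\Pi\,T\,B\,e_r$. The reproducing kernel of $\cM^r_\lambda$ for the Fischer inner product is
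\begin{equation}\label{kernel}
K^r_\lambda=\frac1{cc'}\,D_1\cdots D_kX_k\cdots X_1\sum_{S}\frac{(r'-s)!}{(r'-l)!}\,Y'_{b_1}\cdots Y'_{b_s}\big(\nabla_{b_s}\cdots\nabla_{b_1}F_\lambda\big)\,e_r ,
\end{equation}
where $S=\{b_1<\dots<b_s\}$ runs over the subsets of $\{1,\dots,l\}$.
\end{theorem}
\begin{proof}
Let $W=\Pi TBe_r$ and $g\in\cP_\lambda\otimes\mS^{(r)}$, and put $h=Be_rg$. In (R) and (C) we have $D'_bh=0$ for all $b$. In (H) we have $\widehat Ph=0$ by Lemma \ref{lemB}. In both cases Lemma \ref{split} gives $\Omega h=\sum_a\widehat D_a^\dagger v_a$ for certain polynomials $v_a$. For any $g'\in\cP_\lambda\otimes\mS^{(r)}$, Lemma \ref{lemT} then yields
\[
\la g',\Pi T\Omega h\ra_\partial=\sum_a\la\widehat D_aT\Pi g',v_a\ra_\partial=0 .
\]
By Lemma \ref{casimir} we conclude that $\Omega Wg=\Pi T\Omega h=0$. So the range of $W$ lies in $\cM_\lambda^r$.

Each of the four factors of $W$ is self-adjoint and is the identity on $\cM^r_\lambda$. Hence $W$ is the identity on $\cM_\lambda^r$ and preserves its orthogonal complement. Since the range lies in $\cM^r_\lambda$, it annihilates that complement. This proves the first statement.

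By Lemmas \ref{capelli} and \ref{normal}, $c'B$ is the restriction to $\cP_\lambda\otimes\mS^{(r)}$ of
\[
\sum_{S}\frac{(r'-s)!}{(r'-l)!}\sum_{i_1,\dots,i_s\le N}f_{i_1}\cdots f_{i_s}X'_{b_s}\cdots X'_{b_1}\,\partial'_{b_1,i_1}\cdots\partial'_{b_s,i_s}.
\]
In (H) we apply these lemmas in dimension $N+2$. There the additional derivatives vanish on the range of $\ext$, and $\res$ removes the $X^\circ_b$. The displayed operator is self-adjoint, so it also preserves the orthogonal complement of $\cP_\lambda\otimes\mS^{(r)}$, on which $T$ vanishes. By (\ref{rules}), the kernel of $c'TB$ on $\mS^{(r)}$-valued polynomials is therefore the sum over $S$ in (\ref{kernel}). Finally, $\Pi$ is given by Lemma \ref{capelli}.
\end{proof}

\section{Spherical h-monogenics}\label{sec:herm}
Take (C) with $k=l=1$, $x_1=z$, $x'_1=\bar z$, $w_1=\bar u$ and $w'_1=u$. In the notation of \cite{DSW} we have
\[
X_1=\uz,\qquad D_1=\partial_{\uz},\qquad D'_1=\partial_{\uz}^\dagger,\qquad Y'_1=\uu,\qquad \nabla_1=\partial_{\uu}.
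\]
For $\lambda=p$ and $\lambda'=q$, the space $\cM^r_\lambda$ is the space $\cM^{(r)}_{p,q}$ of spherical h-monogenics.

\begin{theorem}\label{herm}
Let $1\le r\le n-1$ and $p\ge q\ge0$. The reproducing kernel of $\cM^{(r)}_{p,q}$ on the unit sphere is
\[
\frac{\binom{n+p-1}{p}}{(p+r)(q+n-r)}\;\partial_{\uz}\Big(\uz\,\uu\;A^{p-q}\varrho^qP_q^{(n-1,\,p-q)}\big(2|A|^2/\varrho-1\big)\Big)\partial_{\uu}\;e_r ,
\]
where $\partial_{\uu}$ acts from the right. For $q\ge p$, exchange $p$ and $q$ in the binomial coefficient and in the scalar function inside the brackets, and replace $A$ by $\bar A$.
\end{theorem}
\begin{proof}
On $\mS^{(r)}$ the sum in (\ref{kernel}) is $(n-r)F_\lambda+\uu(\partial_{\uu}F_\lambda)=(\uu F_\lambda)\partial_{\uu}$. Insert Theorem \ref{scalar}(i) in dimension $n+1$, or its complex conjugate if $q\ge p$, and multiply by $(n)_{p+q}$.
\end{proof}

\begin{remark}
For $r=0$ and $r=n$, the h-monogenics are the antiholomorphic and the holomorphic polynomials respectively. Their kernels are $\binom{n+q-1}{q}\bar A^qe_0$ and $\binom{n+p-1}{p}A^pe_n$. These are the cases $k=0$ and $l=0$ of Theorem \ref{main}. On these two spaces the factor $(\beta+p)(n-\beta+q)$, which is inverted in \cite[Theorem 4.2]{DSW}, vanishes.
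\end{remark}

\section{Spherical $\mathfrak{osp}(4|2)$-monogenics}\label{sec:quat}
\subsection{Quaternionic Clifford analysis}
Take (H) with $k=2$. For $z,u\in\mC^{2n}\cong\mathbb{H}^n$ put
\[
x_1=z,\qquad x_2=J^T\bar z,\qquad w_1=\bar u,\qquad w_2=J^Tu .
\]
In the notation of \cite{osp}, the operators $D_1,D'_2,D'_1,-D_2$ are the four Dirac operators $\partial_{\uz},\partial_{\uz}^\dagger,\partial^J_{\uz},\partial_{\uz}^{\dagger J}$. Moreover $E_{12}=-\mathcal E$, and $\mV^r$ is the symplectic cell $\mS^r_r$. For $\lambda=(p,q)$ the space $\cM^r_\lambda$ thus consists of the $\mathfrak{osp}(4|2)$-monogenics of bidegree $(p,q)$ with values in $\mS^r_r$. We denote it by $\cS^r_{p,q}$.

The scalar invariants are the entries $C_{ab}=x_a\cdot w_b$ of a $2\times2$ matrix $C$, together with $\rho=x_1\cdot Jx_2=|z|^2$ and $\rho'=w_1\cdot Jw_2=|u|^2$. We have $C_{11}=A$ and $\rho\rho'=\varrho$. The determinant
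\[
\sigma=\det C=|A|^2+|z\cdot Ju|^2
\]
is the squared modulus of the quaternionic inner product of $z$ and $u$.

Let $t_{ab}=\partial/\partial C_{ab}$, $\tau=\partial/\partial\rho$ and $\tau'=\partial/\partial\rho'$. These six symbols act only on a scalar function of $C,\rho,\rho'$ placed to their right. They commute with each other and with all Clifford-valued coefficients. Put
\begin{align*}
\varphi_1&=t_{11}Y_1+t_{12}Y_2+\tau X'_2,&\psi_1&=t_{11}X'_1+t_{21}X'_2-\tau'Y_2,\\
\varphi_2&=t_{21}Y_1+t_{22}Y_2-\tau X'_1,&\psi_2&=t_{12}X'_1+t_{22}X'_2+\tau'Y_1,
\end{align*}
and, with $r'=2n+2-r$,
\begin{align*}
L&=r(r-1)+(r-1)(\varphi_1X_1+\varphi_2X_2)+(\varphi_1\varphi_2+2\tau Q)X_2X_1,\\
R&=r'(r'-1)+(r'-1)(Y'_1\psi_1+Y'_2\psi_2)+Y'_1Y'_2(\psi_2\psi_1-2\tau'Q),\\
L_1&=(r-1)X_1+\varphi_2X_2X_1,\qquad\ \; L_2=(r-1)X_2-\varphi_1X_2X_1,\\
R_1&=(r'-1)Y'_1+Y'_1Y'_2\psi_2,\qquad R_2=(r'-1)Y'_2-Y'_1Y'_2\psi_1 .
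\end{align*}
With the algebraic operation $\Gamma(Z)=\sum_{i,j}J_{ji}f_i^\dagger Zf_j^\dagger$, we define
\begin{equation}\label{W}
\cW=LR+\sum_{a,b=1}^2t_{ab}\,\Gamma(L_aR_b)+(t_{11}t_{22}-t_{12}t_{21})\,\Gamma\big(\Gamma(X_2X_1Y'_1Y'_2)\big).
\end{equation}
This is a polynomial of degree at most four in the six symbols, and it does not depend on $p$ and $q$.

\subsection{Reproducing kernel}
We first evaluate (\ref{kernel}) for an arbitrary scalar function.

\begin{lemma}\label{wick}
Let $2\le r\le n$. If $F_\lambda$ in (\ref{kernel}) is replaced by any polynomial $F(C,\rho,\rho')$, the right-hand side equals $(cc')^{-1}(\cW F)\,e_r$.
\end{lemma}
\begin{proof}
By Lemma \ref{normal}, $cc'$ times the right-hand side is a sum over pairs of subsets $\{a_1<\dots<a_s\}$ and $\{b_1<\dots<b_m\}$ of $\{1,2\}$. The corresponding term is
\[
\frac{(r-s)!\,(r'-m)!}{(r-2)!\,(r'-2)!}\sum f^\dagger_{i_1}\cdots f^\dagger_{i_s}X_{a_s}\cdots X_{a_1}Y'_{b_1}\cdots Y'_{b_m}f^\dagger_{j_m}\cdots f^\dagger_{j_1}\,
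\frac{\partial^{s+m}F}{\prod_h\partial x_{a_h,i_h}\prod_h\partial w'_{b_h,j_h}}\;e_r .
\]
Each of the vectors $x_1,x_2,w'_1,w'_2$ is differentiated at most once. The arguments
\[
C_{ab}=Jx_a\cdot w'_b,\qquad\rho=x_1\cdot Jx_2,\qquad\rho'=w'_1\cdot Jw'_2
\]
are bilinear. By the chain rule, the derivative of $F$ is thus a sum over the partitions of the differentiations into singletons and pairs. The blocks contribute as follows.
\begin{itemize}
\item A singleton $x_a$ turns its factor $f_i^\dagger$ into $\varphi_a$, and a singleton $w'_b$ turns its factor $f_j^\dagger$ into $\psi_b$.
\item The pair $\{x_1,x_2\}$ turns $f^\dagger_{i_1}f^\dagger_{i_2}$ into $2\tau Q$, and the pair $\{w'_1,w'_2\}$ turns $f^\dagger_{j_2}f^\dagger_{j_1}$ into $-2\tau'Q$.
\item A mixed pair $\{x_a,w'_b\}$ with indices $i,j$ contributes $t_{ab}J_{ji}$.
\end{itemize}
The partitions without a mixed pair add up to $LR$. If $\{x_a,w'_b\}$ is the only mixed pair, move its $f_i^\dagger$ to the far left and its $f_j^\dagger$ to the far right. These partitions add up to $t_{ab}\Gamma(L_aR_b)$. The two partitions with two mixed pairs give the last term of (\ref{W}), where the minus sign comes from exchanging $f^\dagger_{j_1}$ and $f^\dagger_{j_2}$.
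\end{proof}

For $p\ge q$ we introduce the Jacobi polynomials
\[
\Phi_{ij}=(-1)^j\,\frac{(2n+p+i)!}{(p+1-j)!}\;\varrho^{\,q-i-j}\,P_{q-i-j}^{(2n-1+i+j,\;p-q+1+i)}\Big(\frac{2\sigma}{\varrho}-1\Big),\qquad i+j\le q,
\]
and the Clifford-valued polynomials
\[
\cW_{ij}=\frac1{i!\,j!}\,\cW\Big[C_{11}^{\,p-q}\,(\det C-\sigma)^i\,(\rho\rho'-\varrho)^j\Big].
\]
In the last formula $\sigma$ and $\varrho$ are held constant while the symbols act, and are put equal to $\det C$ and $\rho\rho'$ afterwards. The $\cW_{ij}$ depend on the bidegree only through $p-q$.

\begin{theorem}\label{quat}
Let $2\le r\le n$ and $p\ge q\ge0$. The reproducing kernel of $\cS^r_{p,q}$ on the unit sphere of $\mathbb H^n$ is
\[
\widetilde K^r_{p,q}=\gamma\;\cW\Big[C_{11}^{\,p-q}\,\phi^{2n+p+q}_{p+1,q}(\det C,\rho\rho')\Big]e_r=\gamma\sum_{i+j\le\min(4,q)}\cW_{ij}\,\Phi_{ij}\;e_r ,
\]
where
\[
\gamma=\frac{p-q+1}{(2n-1)!\,(2n+p+q)(p+r)(q+r-1)(p+2n+2-r)(q+2n+1-r)} .
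\]
\end{theorem}
\begin{proof}
Put $s=2n+p+q$. Theorem \ref{scalar}(ii) in quaternionic dimension $n+1$ gives
\[
F_\lambda=\frac{p-q+1}{s!}\,C_{11}^{p-q}\,\phi^s_{p+1,q}(\det C,\rho\rho').
\]
We have $c=(p+r)(q+r-1)$ and $c'=(p+r')(q+r'-1)$. The passage to the sphere contributes the factor $(2n)_{p+q}=(s-1)!/(2n-1)!$. The first formula now follows from Theorem \ref{main} and Lemma \ref{wick}.

For the second formula, expand $\phi^s_{p+1,q}$ in its Taylor series at $(\sigma,\varrho)$. By (\ref{dphi}),
\[
\partial_\sigma^i\partial_\varrho^j\phi^s_{p+1,q}=(-1)^j\phi^{s-j}_{p+1-j,\,q-i-j}.
\]
This equals $\Phi_{ij}$ for $i+j\le q$ and vanishes otherwise. The terms with $i+j>4$ do not contribute, because $\cW$ has order at most four.
\end{proof}

It remains to treat $r\le1$. By Lemma \ref{capelli}, the only nonzero spaces are then $\cS^0_{0,0}$, whose kernel is $e_0$, and the spaces $\cS^1_{p,0}$. The latter are covered by the following result, in which we drop the subscript $1$ from $X,X',Y,Y'$.

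\begin{corollary}
For $1\le r\le n$ and $p\ge0$, the reproducing kernel of $\cS^r_{p,0}$ on the unit sphere is
\[
\widetilde K^r_{p,0}=\frac{\binom{2n+p-1}{p}}{p+r}\bigg(rA^p+pA^{p-1}YX-\frac{pA^{p-1}\big((r-1)X'Y'+2QXY'\big)-p(p-1)A^{p-2}\,YX'XY'}{p+2n+2-r}\bigg)e_r .
\]
\end{corollary}
\begin{proof}
Use Theorem \ref{main} with $k=1$, where $F_\lambda=A^p/p!$. With $t=\partial/\partial A$, the argument of Lemma \ref{wick} gives
\[
(p+r)(p+r')K^r_\lambda=\Big((r+tYX)(r'+tY'X')+t\,\Gamma(XY')\Big)\frac{A^p}{p!}\,e_r .
\]
Now substitute $Y'X'=A-X'Y'$, $XX'=-X'X$ and $\Gamma(XY')=YX+X'Y'-2QXY'$, and multiply by $(2n)_p$.
\end{proof}

Finally we drop the conditions $\mathcal EM=0$ and $PM=0$. Write $\mathcal F=x_2\cdot\partial_{x_1}$ and $\mathcal F_w=w_2\cdot\partial_{w_1}$, and put $\widetilde K^r_{p,q}=0$ when $\cS^r_{p,q}=0$.

\begin{corollary}\label{allq}
The space of all $\mS$-valued homogeneous polynomials of degree $m$ on $\mathbb H^n$ that are annihilated by the four Dirac operators has, on the unit sphere, the reproducing kernel
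\[
\sum_{\substack{p+q=m\\ p\ge q\ge 0}}\ \sum_{r=0}^n\ \sum_{i=0}^{p-q}\ \sum_{j=0}^{n-r}\frac{(p-q-i)!\,(n-r-j)!}{i!\,(p-q)!\,j!\,(n-r)!}\;Q^j\big(\mathcal F^i\mathcal F_w^i\widetilde K^r_{p,q}\big)P^j .
\]
\end{corollary}
\begin{proof}
By (\ref{rel3}) and (\ref{rel4}), the space is stable under the two commuting copies of $\mathfrak{sl}(2)$ generated by $E_{12},E_{21}$ and by $P,Q$. Both copies are closed under adjoints. The joint highest weight vectors of weight $(p-q,n-r)$ form the space $\cS^r_{p,q}$. The whole space is therefore the orthogonal sum of the spaces $\mathcal F^iQ^j\cS^r_{p,q}$. On $\cS^r_{p,q}$ the map $\mathcal F^iQ^j$ multiplies inner products by the reciprocal of the coefficient in the formula.
\end{proof}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
&real&complex&quaternionic\\
\hline\hline
dual pair&$\mathfrak{osp}(2|2k)\times O(n)$&$\mathfrak{gl}(k+l|1)\times U(n)$&$\mathfrak{osp}(2k|2)\times Sp(n)$\\
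\hline
values&$\mS^{(r)}$&$\mS^{(r)}$&$\mS^{(r)}\cap\ker P$\\
\hline
scalar kernel taken on&$\mathbb R^{n+2}$&$\mC^{n+1}$&$\mathbb H^{n+1}$\\
\hline
parameter $r'$&$n-r$&$n-r$&$2n+2-r$\\
\hline
any number of variables&Theorem \ref{main}&Theorem \ref{main}&Theorem \ref{main}\\
\hline
Jacobi form, one variable&&Theorem \ref{herm}, cf.\ \cite{DSW}&Theorem \ref{quat}\\
\hline
\end{tabular}
\caption{The three settings.}
\label{table}
\end{table}

\begin{thebibliography}{99}

\bibitem{AST}
R.M. Asherova, Yu.F. Smirnov and V.N. Tolstoy, \emph{Description of a class of projection operators for semisimple complex Lie algebras}, Math. Notes 26, 499--504, 1979.

\bibitem{osp}
F. Brackx, H. De Schepper, D. Eelbode, R. L\'avi\v{c}ka and V. Sou\v{c}ek, \emph{Fischer decomposition for $\mathfrak{osp}(4|2)$-monogenics in quaternionic Clifford analysis}, arXiv:1506.05634, 2015.

\bibitem{cauchy}
F. Brackx, H. De Schepper, R. L\'avi\v{c}ka and V. Sou\v{c}ek, \emph{The Cauchy integral formula in Hermitian, quaternionic and $\mathfrak{osp}(4|2)$ Clifford analysis}, arXiv:1911.10233, 2019.

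\bibitem{DSW}
H. De Bie, F. Sommen and M. Wutzig, \emph{Reproducing kernels for polynomial null-solutions of Dirac operators}, arXiv:1503.03969, 2015.

\bibitem{DSW2}
H. De Bie, F. Sommen and M. Wutzig, \emph{Plane wave formulas for spherical, complex and symplectic harmonics}, arXiv:1702.00611, 2017.

\bibitem{GW}
R. Goodman and N.R. Wallach, \emph{Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem{hartwig}
J.T. Hartwig, \emph{ABRR summation formulas for relative extremal projectors}, arXiv:2608.30245, 2026.

\bibitem{howe}
R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313, 539--570, 1989.

\bibitem{koorn}
T.H. Koornwinder, \emph{The addition formula for Jacobi polynomials and spherical harmonics}, SIAM J. Appl. Math. 25, 236--246, 1973.

\bibitem{tolstoy}
V.N. Tolstoy, \emph{Extremal projectors for contragredient Lie (super)symmetries (short review)}, arXiv:1010.4054, 2010.

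\end{thebibliography}
\end{document}
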